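\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\comi}[1]{\langle#1\rangle}
\newcommand{\normm}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert#1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sT}{\mathsf T}
\newcommand{\sM}{\mathsf M}
\newcommand{\sd}{\mathsf d}

\begin{document}

\title[A short proof of sharp regularization for the Boltzmann equation]{A short proof of the sharp regularization effect for the non-cutoff Boltzmann equation with hard potentials}
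\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Li and Xu proved that, for the inhomogeneous non-cutoff Boltzmann equation with Maxwellian molecules or hard potentials, small rough perturbations of a Maxwellian instantly enter the Gevrey class of index $\max\{1,\frac1{2s}\}$. We give a short proof of their theorem, with better time weights. Giving their vector fields a complex exponent makes them elliptic. One linear estimate then covers all $0<s<1$, and the solution is obtained by contraction directly in a Gevrey space. No earlier existence or smoothness theorem for the Boltzmann equation is used.
\end{abstract}

\maketitle

\section{Introduction and main result}

Parabolic equations often turn rough data into analytic solutions, as Foias and Temam \cite{FT} showed for the Navier--Stokes system. The Boltzmann equation without angular cutoff diffuses only in velocity and only to a fractional order, so any regularity in space has to come from the transport term. Chen, Li and Xu \cite{CLX} proved that solutions near equilibrium nevertheless become analytic when the angular singularity is strong, and reach the Gevrey class predicted by the fractional Kolmogorov equation when it is mild. The purpose of this paper is to give a simpler proof of their theorem.

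For $x\in\mathbb T^3=(\R/2\pi\Z)^3$ and $v\in\R^3$, the equation is
\[
\partial_tF+v\cdot\partial_xF=Q(F,F),\qquad
Q(G,F)=\int_{\R^3}\int_{\mathbb S^2}B(v-v_*,\sigma)\,(G'_*F'-G_*F)\,d\sigma\,dv_*.
\]
Stars and primes indicate evaluation at $v_*$ and at
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
Let $\theta$ be the angle between $v-v_*$ and $\sigma$. The cross-section is supported in $0\le\theta\le\pi/2$, where
\begin{equation}\label{kernel}
B=|v-v_*|^\gamma\, b(\cos\theta),\qquad \sin\theta\, b(\cos\theta)\approx\theta^{-1-2s},\qquad \gamma\ge0,\quad 0<s<1 .
\end{equation}
With $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F=\mu+\sqrt\mu f$, the Cauchy problem becomes
\begin{equation}\label{eq}
\partial_tf+v\cdot\partial_xf+\cL f=\Gamma(f,f),\qquad f|_{t=0}=f_0 .
\end{equation}
Here $\Gamma=\Gamma^{\sqrt\mu}$ and $\cL f=-\Gamma(\sqrt\mu,f)-\Gamma(f,\sqrt\mu)$, where for a function $\omega=\omega(v)$ we set
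\[
\Gamma^\omega(g,h)=\int_{\R^3}\int_{\mathbb S^2}B(v-v_*,\sigma)\,\omega_*\,(g'_*h'-g_*h)\,d\sigma\,dv_* .
\]

We briefly review the earlier work. The velocity diffusion caused by grazing collisions was quantified in \cite{ADVW}. Global solutions near $\mu$ were constructed in Sobolev spaces by Gressman and Strain \cite{GS} and by Alexandre, Morimoto, Ukai, Xu and Yang \cite{AMUXY}, and in the low-regularity space $L^1_mL^2_v$ by Duan, Liu, Sakamoto and Strain \cite{DLSS}. Duan, Li and Liu \cite{DLL} showed that the latter solutions have Gevrey regularity of index $1+\frac1{2s}$. The index was lowered to $\max\{1,\frac1{2s}\}$ in \cite{CLX}, following the analytic smoothing result \cite{CaoLX} for the Landau equation. Since then, He, Ji and Li \cite{HJL} have treated soft potentials locally in time. Li, Liu and Wang \cite{LLW}, taking the theorem of \cite{CLX} as an input, have sharpened the bounds on the radius of regularity.

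\subsection{Notations and function spaces}\label{sec:notation}

Functions may be complex valued, $\comi v=(1+|v|^2)^{1/2}$, and $\cS$ is the Schwartz space on $\R^3_v$. For multi-indices, $\beta<\alpha$ means $\beta\le\alpha$ and $\beta\ne\alpha$. The letter $C$ denotes constants depending only on $B$, unless other dependence is indicated. We write $f=\sum_{m\in\Z^3}\hat f(m)e^{im\cdot x}$ and
\[
\norm f_{L^1_mL^2_v}=\sum_{m\in\Z^3}\norm{\hat f(m)}_{L^2_v},\qquad\text{so that}\quad \norm f_{L^2_{x,v}}\le C\norm f_{L^1_mL^2_v}.
\]
The variable dual to $v$ is $\eta$. A smooth function $f(x,v)$ lies in the Gevrey class $G^r(\mathbb T^3\times\R^3)$ if $\norm{\partial_x^\alpha\partial_v^\beta f}_{L^2_{x,v}}\le A^{|\alpha|+|\beta|+1}[(|\alpha|+|\beta|)!]^r$ for some $A$ and all $\alpha,\beta$.

We measure dissipation by the norm of \cite{GS},
\[
\normm u^2=\norm{\comi v^{s+\gamma/2}u}_{L^2_v}^2+\iint_{\sd(v,w)\le1}K(v,w)\,|u(v)-u(w)|^2\,dv\,dw,
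\]
where
\[
\sd(v,w)^2=|v-w|^2+\tfrac14\big(|v|^2-|w|^2\big)^2,\qquad K(v,w)=\frac{(\comi v\comi w)^{(\gamma+2s+1)/2}}{\sd(v,w)^{3+2s}} .
\]
Let $N$ be the closure of $\cS$ in this Hilbert norm and $N^*$ its dual, so that $N\subset L^2_v\subset N^*$. The pairing is written $(\cdot,\cdot)$. For functions of $(t,v)$ we use
\[
X=C([0,1];L^2_v)\cap L^2(0,1;N),\qquad Y=L^2(0,1;N^*),
\]
where $X$ carries the sum of the two norms. For functions of $(t,x,v)$ we use the spaces $\cX,\cY$ with norms
\[
\norm f_{\cX}=\sum_m\norm{\hat f(m)}_X,\qquad \norm S_{\cY}=\sum_m\norm{\hat S(m)}_Y .
\]
A \emph{solution} of \eqref{eq} on $[0,1]$ is an $f\in\cX$ with $f(0)=f_0$ such that, for every $m$ and in the sense of distributions,
\[
A_m\hat f(m)=\sum_{\ell\in\Z^3}\Gamma\big(\hat f(m-\ell),\hat f(\ell)\big),\qquad A_m:=\partial_t+im\cdot v+\cL .
\]
A global solution is one that solves the equation in this sense on every unit time interval.

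\subsection{Statement of the main result}

Throughout the paper,
\[
\tau=\max\Big\{\frac1{2s},1\Big\}.
\]

\begin{theorem}\label{thm:main}
Assume \eqref{kernel}. There are $\epsilon,C>0$ such that, if $\norm{f_0}_{L^1_mL^2_v}\le\epsilon$, then \eqref{eq} has a global solution $f$ satisfying
\begin{equation}\label{main}
\min\{t,1\}^{(\tau+1)|\alpha|+\tau|\beta|}\,\norm{\partial_x^\alpha\partial_v^\beta f(t)}_{L^1_mL^2_v}\le C^{|\alpha|+|\beta|+1}\,[(|\alpha|+|\beta|)!]^\tau\,\norm{f_0}_{L^1_mL^2_v}
\end{equation}
for all $t>0$ and $\alpha,\beta\in\Z_+^3$. In particular, $f(t)\in G^\tau(\mathbb T^3\times\R^3)$ for every $t>0$. Moreover, for each $T\ge1$ and $\lambda\ge\tau$ there is $C_{T,\lambda}$ such that, for all $\alpha,\beta\in\Z_+^3$,
\begin{equation}\label{mainCLX}
\sup_{0<t\le T}t^{(\lambda+1)|\alpha|+\lambda|\beta|}\norm{\partial_x^\alpha\partial_v^\beta f(t)}_{L^2_{x,v}}\le C_{T,\lambda}^{|\alpha|+|\beta|+1}\,[(|\alpha|+|\beta|)!]^\tau .
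\end{equation}
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{CLX} asserts global existence, $G^\tau$ regularity, and \eqref{mainCLX} for $\lambda>1+\frac1{2s}$. It is contained in Theorem \ref{thm:main}, since $\tau<1+\frac1{2s}$. As in that statement, the mass, momentum and energy of $f_0$ need not vanish. Our solution is unique among those that are small in $\cX$ on every unit time interval, so it agrees with the solution of \cite{DLSS} under the hypotheses of that paper.
\end{remark}

\subsection{Sharpness of the exponents}

Solutions of the model equation $\partial_tg+v\cdot\partial_xg+(-\Delta_v)^sg=0$ have Gevrey index $\frac1{2s}$, with radii of order $t^{1+\frac1{2s}}$ in $x$ and $t^{\frac1{2s}}$ in $v$; see \cite{CLX,LLW}. The word ``sharp'' refers to this comparison. For $s\le\frac12$, estimate \eqref{main} matches the model in both the index and the powers of $t$, and so recovers the short-time radii found in \cite{LLW}. For $s>\frac12$ the powers of $t$ in \cite{LLW} are better than ours.

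\subsection{Difficulties and methodologies}

Differentiating \eqref{eq} in $v$ produces $x$-derivatives, which the dissipation does not control. The key idea of \cite{CLX}, which we keep, is to differentiate along the fields
\begin{equation}\label{H}
H_j=t^\delta\partial_{v_j}+\frac{t^{\delta+1}}{\delta+1}\partial_{x_j},\qquad\text{for which}\qquad [\partial_t+v\cdot\partial_x,\,H_j]=\delta t^{\delta-1}\partial_{v_j}.
\end{equation}
For real $\delta$, such a field sees only one direction of the $(x_j,v_j)$-plane. The proof in \cite{CLX} therefore uses two exponents, and runs separate inductions on the nonlinear equation for $s\ge\frac12$ and $s<\frac12$. It also needs three further inputs: the global solution of \cite{DLSS}, its smoothness from the hypoelliptic analysis in \cite{DLL}, and a trilinear estimate with $\sqrt\mu$ replaced by its derivatives. We simplify this in three ways.

\smallskip
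\emph{(i) A complex exponent.} We take
\[
\delta=\tau+i .
\]
Then $H_j$ is elliptic in $(x_j,v_j)$, like a Cauchy--Riemann operator, and the commutator in \eqref{H} is controlled by one inequality between symbols for all $s$. Moving the exponent in the imaginary direction is an idea of Dietert, Mouhot, Niebel and Zacher \cite{DMNZ}. They use the real and imaginary parts of $t^{3/2+i}$ to build kinetic trajectories with critical scaling. Here we apply it to the fields \eqref{H} and keep them complex.

\smallskip
\emph{(ii) Symmetries of the collision operator.} Replacing $\sqrt\mu$ by a complex translate amounts to conjugating $\Gamma$ by a translation and a modulation. Cauchy's inequalities then give the bounds for all derivatives of $\sqrt\mu$ from the standard trilinear estimate.

\smallskip
\emph{(iii) Reduction to a linear problem.} In the spirit of \cite{FT} and of the method of majorants, we solve \eqref{eq} in a space that already encodes Gevrey regularity. Derivatives then have to be justified only for a linear equation with mollified data. This follows from a Galilean boost and a Neumann series, an instance of the parameter trick \cite{Ang}. The same linear estimate also controls the high spatial frequencies in the proof of global existence.

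\subsection{Arrangement of the paper}

Section \ref{sec:prelim} states the quoted estimates and solves the linear equation. Section \ref{sec:comm} contains the commutator estimates. The smoothing effect on $[0,1]$ is proved in Section \ref{sec:local} and extended to all times in Section \ref{sec:global}.

\section{Preliminaries}\label{sec:prelim}

Classically, $\cL$ is symmetric, its kernel is $\ker\cL=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}\sqrt\mu$, and $\Gamma(g,h)+\Gamma(h,g)$ is orthogonal to $\ker\cL$. Let $P$ be the orthogonal projection of $L^2_v$ onto $\ker\cL$. We quote three standard estimates from \cite[Section 2, Theorems 2.1 and 8.1]{GS}; see also \cite{AMUXY}. Under \eqref{kernel}, there is $c>0$ such that, for $g,h\in\cS$,
\begin{align}
\norm{\Gamma(g,h)}_{N^*}&\le C\norm g_{L^2_v}\normm h,\label{tri}\\
(\cL h,h)&\ge c\,\normm{h-Ph}^2,\label{coer}\\
\norm h_{H^s_v}&\le C\normm h .\label{sob}
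\end{align}
They extend by density to $g\in L^2_v$ and $h\in N$. It follows that $\cL:N\to N^*$ is bounded, that $H^{-s}_v\subset N^*$, and that, for a smaller $c$,
\begin{equation}\label{garding}
(\cL h,h)+\norm h_{L^2_v}^2\ge c\,\normm h^2 .
\end{equation}

For $y,a\in\R^3$, put $\sT_yu=u(\cdot+y)$ and $\sM_au=e^{ia\cdot v}u$.

\begin{lemma}\label{lem:inv}
The translations $\sT_y$ and the modulations $\sM_a$ are strongly continuous groups on $N$ and on $N^*$. Their norms are bounded for $y$ and $a$ in bounded sets.
\end{lemma}

\begin{proof}
Fix $R\ge1$. If $\sd(v,w)\le r\le R$, then $|w-v|\le r$ and $|v\cdot(w-v)|\le r+r^2/2$. These $w$ fill a set of measure at most $C_Rr^3/\comi v$, on which $\comi w\le C_R\comi v$. Summing over dyadic $r$ and using $s<1$, we get
\begin{equation}\label{Kbound}
\int_{\sd(v,w)\le R}\sd(v,w)^2K(v,w)\,dw\le C_R\comi v^{\gamma+2s}.
\end{equation}
Since $|\sM_au(v)-\sM_au(w)|\le|u(v)-u(w)|+|a|\,\sd(v,w)|u(v)|$, this bounds $\sM_a$ on $N$.

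By \eqref{Kbound} and the symmetry of $K$, replacing the cutoff $\sd\le1$ by $\sd\le R$ in $\normm\cdot$ gives an equivalent norm. The ratio $\sd(v+y,w+y)/\sd(v,w)$ lies between $(1+|y|)^{-1}$ and $1+|y|$, so a change of variables bounds $\sT_y$ on $N$. The bounds on $N^*$ follow by duality. Both groups are strongly continuous on $\cS$, which is dense in $N$ and in $N^*$.
\end{proof}

\begin{lemma}\label{lem:lin}
For $m\in\Z^3$, $g_0\in L^2_v$ and $S\in Y$, the problem $A_mg=S$, $g(0)=g_0$ has a unique solution $g=\cR_m(g_0,S)$ in $X$. It satisfies
\begin{equation}\label{energy}
\frac12\frac d{dt}\norm g_{L^2_v}^2+(\cL g,g)=\operatorname{Re}\,(S,g)
\end{equation}
and, with $C$ independent of $m$,
\begin{equation}\label{linest}
\norm g_X\le C\big(\norm{g_0}_{L^2_v}+\norm S_Y\big).
\end{equation}
\end{lemma}

\begin{proof}
For $\tilde g=\sM_{tm}g$ the equation reads $\partial_t\tilde g+\sM_{tm}\cL\sM_{-tm}\tilde g=\sM_{tm}S$. By Lemma \ref{lem:inv}, the operators $\sM_{tm}\cL\sM_{-tm}:N\to N^*$ are strongly continuous in $t$, bounded, and satisfy \eqref{garding}, with constants depending on $m$. J.-L. Lions' theorem on variational parabolic problems \cite[Chapter 3]{LM} therefore gives a unique solution
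\begin{equation}\label{lions}
\tilde g\in L^2(0,1;N)\cap H^1(0,1;N^*)\subset C([0,1];L^2_v).
\end{equation}
It depends boundedly on the data, and its energy identity is \eqref{energy}. Since $m$ does not appear in \eqref{energy}, estimate \eqref{linest} follows from \eqref{garding} and Gronwall's inequality.
\end{proof}

\section{Commutator estimates}\label{sec:comm}

On the Fourier mode $m$, the field \eqref{H} with $\delta=\tau+i$ acts as
\[
H_{m,j}=t^\delta\Big(\partial_{v_j}+\frac{itm_j}{\delta+1}\Big).
\]
These operators commute, and we put $H_m^\alpha=\prod_jH_{m,j}^{\alpha_j}$. The symbol $p_j=it^\delta\big(\eta_j+\frac{tm_j}{\delta+1}\big)$ of $H_{m,j}$ satisfies
\[
|\delta+1|\,|p_j|=t^\tau\,\big|(\tau+1)\eta_j+tm_j+i\eta_j\big| .
\]
The imaginary part on the right controls $\eta_j$, and the real part then controls $tm_j$. This gives the ellipticity estimate
\begin{equation}\label{ell}
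t^\tau|\eta_j|+t^{\tau+1}|m_j|\le C|p_j| .
\end{equation}

For $0<\rho\le\frac12$, define
\[
\norm g_{X_{m,\rho}}=\sum_{\alpha\in\Z_+^3}\frac{\rho^{|\alpha|}}{(\alpha!)^\tau}\norm{H_m^\alpha g}_X,\qquad \norm f_{\cX_\rho}=\sum_m\norm{\hat f(m)}_{X_{m,\rho}},
\]
and define $Y_{m,\rho}$ and $\cY_\rho$ in the same way from $Y$. These are Banach spaces, because $H_m^\alpha$ is continuous on distributions in $(0,1)\times\R^3$.

\begin{lemma}\label{lem:analytic}
There are bilinear maps $\Gamma_\nu:L^2_v\times N\to N^*$ and linear maps $\cL_\nu:N\to N^*$, with norms bounded uniformly in $\nu\in\Z_+^3$, such that $\Gamma_0=\Gamma$, $\cL_0=\cL$ and, for $y\in(-1,1)^3$,
\begin{equation}\label{series}
\sT_y\Gamma(g,h)=\sum_\nu y^\nu\,\Gamma_\nu(\sT_yg,\sT_yh),\qquad \sT_y\cL h=\sum_\nu y^\nu\cL_\nu\sT_yh .
\end{equation}
\end{lemma}

\begin{proof}
Let $g,h,\omega\in\cS$. Translation invariance of the collision rule and the identity $v'+v'_*=v+v_*$ give, respectively,
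\begin{equation}\label{sym}
\Gamma^{\sT_y\omega}(g,h)=\sT_y\Gamma^\omega(\sT_{-y}g,\sT_{-y}h),\qquad \Gamma^{\sM_a\omega}(g,h)=\sM_{-a}\Gamma^\omega(\sM_ag,\sM_ah).
\end{equation}
For $z=y+ia\in\mathbb C^3$, let
\[
\omega_z(v)=(2\pi)^{-3/4}e^{-(v+z)\cdot(v+z)/4}=e^{|a|^2/4}\,\big(\sT_y\sM_{-a/2}\sqrt\mu\big)(v).
\]
By \eqref{sym},
\[
\Gamma^{\omega_z}(g,h)=e^{|a|^2/4}\,V^{-1}\Gamma(Vg,Vh),\qquad V=\sM_{-a/2}\sT_{-y}.
\]
Put also $\cL^zh=-\Gamma^{\omega_z}(\omega_z,h)-\Gamma^{\omega_z}(h,\omega_z)$. On the polydisc $\max_j|z_j|\le1$, Lemma \ref{lem:inv} and \eqref{tri} now give
\[
\norm{\Gamma^{\omega_z}(g,h)}_{N^*}\le C\norm g_{L^2_v}\normm h,\qquad \norm{\cL^zh}_{N^*}\le C\normm h .
\]

Both $\Gamma^{\omega_z}(g,h)$ and $\cL^zh$ are entire in $z$. Indeed, $z\mapsto\omega_z$ is entire with values in $\cS$, and $(g,h,\omega)\mapsto\Gamma^\omega(g,h)$ is continuous from $\cS^3$ to $L^2_v$, since Taylor's formula absorbs the angular singularity. Let $\Gamma_\nu(g,h)$ and $\cL_\nu h$ be their Taylor coefficients at $z=0$. By Cauchy's inequalities these obey the same bounds, so they extend by density. Finally, \eqref{series} is the first identity of \eqref{sym}, because $\omega_y=\sT_y\sqrt\mu$ for real $y$.
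\end{proof}

Leibniz' formula follows from \eqref{series}. Fix $t>0$, and suppose that all derivatives of $g(v)$ lie in $L^2_v$ and all derivatives of $h(v)$ lie in $N$. By Lemma \ref{lem:inv}, the maps $y\mapsto\sT_yg$ and $y\mapsto\sT_yh$ are smooth with values in these spaces. Note that
\[
H_m^\alpha u=t^{\delta|\alpha|}\,\partial_y^\alpha\big(e^{itm\cdot y/(\delta+1)}\sT_yu\big)\big|_{y=0}.
\]
Multiply \eqref{series} by $e^{itm\cdot y/(\delta+1)}$, write $m=(m-\ell)+\ell$, and compare Taylor coefficients at $y=0$. This gives
\begin{align}
H_m^\alpha\Gamma(g,h)&=\sum_{\nu+\beta+\beta'=\alpha}\frac{\alpha!}{\beta!\,\beta'!}\,t^{\delta|\nu|}\,\Gamma_\nu\big(H_{m-\ell}^\beta g,\,H_\ell^{\beta'}h\big),\label{leibG}\\
H_m^\alpha\cL h&=\sum_{\nu+\beta=\alpha}\frac{\alpha!}{\beta!}\,t^{\delta|\nu|}\,\cL_\nu H_m^\beta h .\label{leibL}
\end{align}

\begin{proposition}\label{prop:bil}
For $0<\rho\le\frac12$,
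\[
\norm{\Gamma(f,g)}_{\cY}\le C\norm f_{\cX}\norm g_{\cX},\qquad \norm{\Gamma(f,g)}_{\cY_\rho}\le C\norm f_{\cX_\rho}\norm g_{\cX_\rho}.
\]
\end{proposition}

\begin{proof}
Each $\Gamma_\nu$ maps $X\times X$ to $Y$ with norm at most $C$. Taking $\nu=0$ and summing over the Fourier modes gives the first estimate.

For the second, let $g\in X_{m-\ell,\rho}$ and $h\in X_{\ell,\rho}$. For $t>0$, the $v$-derivatives are linear combinations of the operators $H_\ell^\alpha$, and likewise for $m-\ell$. So \eqref{leibG} applies for almost every $t$. In it we have $|t^{\delta|\nu|}|\le1$ and, because $\tau\ge1$,
\[
\frac{\alpha!}{\beta!\,\beta'!}\le\Big(\frac{\alpha!}{\beta!\,\beta'!}\Big)^\tau .
\]
Therefore
\[
\norm{\Gamma(g,h)}_{Y_{m,\rho}}\le C\Big(\sum_\nu\rho^{|\nu|}\Big)\norm g_{X_{m-\ell,\rho}}\norm h_{X_{\ell,\rho}} .
\]
The sum over $\nu$ is at most $8$. It remains to sum over $m$ and $\ell$.
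\end{proof}

\begin{proposition}\label{prop:comm}
Suppose that all $v$-derivatives of $g$ belong to $X$. For every $\kappa>0$ there is $C_\kappa$, independent of $g$, $m$ and $\alpha$, such that
\[
\norm{[A_m,H_m^\alpha]g}_Y\le\kappa\norm{H_m^\alpha g}_X+C_\kappa\sum_{\beta<\alpha}\Big(\frac{\alpha!}{\beta!}\Big)^\tau\norm{H_m^\beta g}_X .
\]
\end{proposition}

\begin{proof}
By \eqref{leibL}, the term $[\cL,H_m^\alpha]g$ is bounded in $Y$ by a constant times the sum on the right. The commutator in \eqref{H} commutes with every $H_k$, so
\[
[\partial_t+im\cdot v,\,H_m^\alpha]=\delta\sum_{j:\,\alpha_j\ge1}\alpha_j\,t^{\delta-1}\partial_{v_j}H_m^{\alpha-e_j},
\]
where $e_j$ is the $j$-th unit multi-index. Using \eqref{ell} and $1/\tau\le\min\{2s,1\}$, we have
\begin{equation}\label{key}
\begin{aligned}
\alpha_jt^{\tau-1}|\eta_j|=\alpha_j|\eta_j|^{1/\tau}\big(t^\tau|\eta_j|\big)^{1-1/\tau}
&\le C\comi\eta^{2s}\alpha_j|p_j|^{1-1/\tau}\\
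&\le C\comi\eta^{2s}\big(\kappa|p_j|+\kappa^{1-\tau}\alpha_j^\tau\big).
\end{aligned}
\end{equation}
For the last step, distinguish the cases $\alpha_j\le\kappa|p_j|^{1/\tau}$ and $\alpha_j>\kappa|p_j|^{1/\tau}$. Plancherel's theorem turns \eqref{key} into
\[
\norm{\alpha_jt^{\delta-1}\partial_{v_j}H_m^{\alpha-e_j}g}_{H_v^{-s}}\le C\kappa\norm{H_m^\alpha g}_{H^s_v}+C\kappa^{1-\tau}\alpha_j^\tau\norm{H_m^{\alpha-e_j}g}_{H^s_v}.
\]
Now use $N\subset H^s_v$ and $H_v^{-s}\subset N^*$, and take the $L^2$ norm in time. Since $\alpha_j=\alpha!/(\alpha-e_j)!$, the claim follows after renaming $\kappa$.
\end{proof}

\section{Analytic and Gevrey smoothing effect for short time}\label{sec:local}

\subsection{Quantitative estimate for the linear equation}

\begin{theorem}\label{thm:lin}
There are $\rho\in(0,\frac12]$ and $C$ such that, for all $m\in\Z^3$, $g_0\in L^2_v$ and $S\in Y_{m,\rho}$,
\begin{equation}\label{lingev}
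\norm{\cR_m(g_0,S)}_{X_{m,\rho}}\le C\big(\norm{g_0}_{L^2_v}+\norm S_{Y_{m,\rho}}\big).
\end{equation}
\end{theorem}

\begin{proof}
Let $g=\cR_m(g_0,S)$. In the first two steps we assume that $y\mapsto\sT_yg_0\in L^2_v$ and $y\mapsto\sT_yS\in Y$ are smooth.

\smallskip
\emph{Step 1) Smoothness.} By \eqref{series}, the Galilean boost $g^y=e^{itm\cdot y}\sT_yg\in X$ solves
\[
A_mg^y+\sum_{\nu\ne0}y^\nu\cL_\nu g^y=e^{itm\cdot y}\sT_yS,\qquad g^y(0)=\sT_yg_0 .
\]
By Lemma \ref{lem:lin}, this means that
\[
\Big(I+\sum_{\nu\ne0}y^\nu\,\cR_m(0,\cL_\nu\,\cdot\,)\Big)g^y=\cR_m\big(\sT_yg_0,\,e^{itm\cdot y}\sT_yS\big).
\]
The right side is a smooth function of $y$ with values in $X$. The operator on the left is a norm-convergent power series on $X$ that equals $I$ at $y=0$, so its inverse exists and is smooth for small $y$. Hence $g^y$, and with it $\sT_yg$, is a smooth $X$-valued function of $y$ near $0$. Thus all $v$-derivatives of $g$ belong to $X$.

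\smallskip
\emph{Step 2) The estimate.} For $\alpha\ne0$, the function $H_m^\alpha g$ lies in $X$, vanishes at $t=0$, and solves
\[
A_mH_m^\alpha g=H_m^\alpha S+[A_m,H_m^\alpha]g .
\]
Apply \eqref{linest} and Proposition \ref{prop:comm}, with $\kappa$ so small that the term $\kappa\norm{H_m^\alpha g}_X$ is absorbed. For $u_\alpha=\rho^{|\alpha|}(\alpha!)^{-\tau}\norm{H_m^\alpha g}_X$ we get
\[
u_\alpha\le C\frac{\rho^{|\alpha|}}{(\alpha!)^\tau}\norm{H_m^\alpha S}_Y+C\sum_{\beta<\alpha}\rho^{|\alpha-\beta|}u_\beta\qquad(\alpha\ne0),
\]
with $C$ independent of $\rho$, $m$ and $\alpha$. The term $u_0$ is bounded by \eqref{linest}. Summing over $|\alpha|\le k$ gives
\[
\sum_{|\alpha|\le k}u_\alpha\le C\big(\norm{g_0}_{L^2_v}+\norm S_{Y_{m,\rho}}\big)+C\big((1-\rho)^{-3}-1\big)\sum_{|\alpha|\le k}u_\alpha .
\]
Fix $\rho$ so that the last coefficient is at most $\frac12$. The sums are finite by Step 1, so the last term can be absorbed. Letting $k\to\infty$ proves \eqref{lingev}.

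\smallskip
\emph{Step 3) General data.} Convolve $g_0$ and $S$ in $v$ with an approximate identity that is smooth and supported in the unit ball. The resulting data have the smoothness assumed above. Convolution commutes with $H_m^\alpha$, so by Lemma \ref{lem:inv} and dominated convergence these data tend to $(g_0,S)$ in $L^2_v\times Y_{m,\rho}$. By Step 2 and linearity, the corresponding solutions form a Cauchy sequence in $X_{m,\rho}$. Their limit is $g$ by \eqref{linest}, and \eqref{lingev} passes to the limit.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} on $[0,1]$}

From now on $\rho$ is the number in Theorem \ref{thm:lin}, and $\cR(f_0,S)$ denotes the function with Fourier coefficients $\cR_m(\hat f_0(m),\hat S(m))$.

\begin{proposition}\label{prop:local}
There are $\epsilon_1,C_1>0$ with the following properties. If $\norm{f_0}_{L^1_mL^2_v}\le\epsilon_1$, then \eqref{eq} has a solution on $[0,1]$ such that
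\[
\norm f_{\cX}\le\norm f_{\cX_\rho}\le C_1\norm{f_0}_{L^1_mL^2_v}.
\]
It is the only solution with $\norm f_{\cX}\le C_1\epsilon_1$, and it satisfies \eqref{main} for $0<t\le1$.
\end{proposition}

\begin{proof}
Solutions are the fixed points of $\Phi(f)=\cR(f_0,\Gamma(f,f))$. Let $\norm\cdot$ be the norm of either $\cX$ or $\cX_\rho$. Sum \eqref{linest} or \eqref{lingev} over $m$ and use Proposition \ref{prop:bil}. This gives $C_0$ such that
\[
\norm{\Phi(f)}\le C_0\big(\norm{f_0}_{L^1_mL^2_v}+\norm f^2\big),\qquad \norm{\Phi(f)-\Phi(g)}\le C_0\big(\norm f+\norm g\big)\norm{f-g}.
\]
Take $C_1=2C_0$ and $\epsilon_1=1/(8C_0^2)$. Then $\Phi$ is a contraction of the closed ball of radius $C_1\norm{f_0}_{L^1_mL^2_v}$ in $\cX_\rho$, and also of the closed ball of radius $C_1\epsilon_1$ in $\cX$. This proves existence and uniqueness. If $f_0$ is real, so are the iterates $\Phi^n(0)$ and their limit.

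Finally, \eqref{ell} and Plancherel's theorem give, for $0<t\le1$,
\begin{align*}
t^{(\tau+1)|\alpha|+\tau|\beta|}\norm{\partial_x^\alpha\partial_v^\beta f(t)}_{L^1_mL^2_v}
&\le C^{|\alpha+\beta|}\sum_m\norm{H_m^{\alpha+\beta}\hat f(t,m)}_{L^2_v}\\
&\le(C/\rho)^{|\alpha+\beta|}\,[(\alpha+\beta)!]^\tau\,\norm f_{\cX_\rho}.
\end{align*}
Since $(\alpha+\beta)!\le(|\alpha|+|\beta|)!$, this is \eqref{main}.
\end{proof}

\section{Extension to all times}\label{sec:global}

It remains to show that $\norm{f(t)}_{L^1_mL^2_v}$ stays small. When $F_0\ge0$ and $f_0$ has zero mass, momentum and energy, this is known from \cite{DLSS}. We give a direct argument that needs neither assumption. Let $U_mg_0$ be the value of $\cR_m(g_0,0)$ at $t=1$. Theorem \ref{thm:lin} controls $U_m$ for large $m$, and the remaining modes are handled by a classical compactness argument (compare \cite{Ukai}).

\begin{lemma}\label{lem:gap}
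There is $q<1$ such that $\norm{U_mg_0}_{L^2_v}\le q\norm{g_0}_{L^2_v}$ whenever $m\ne0$, and also when $m=0$ and $Pg_0=0$.
\end{lemma}

\begin{proof}
By \eqref{lingev} and \eqref{ell}, we have $|m|\,\norm{U_mg_0}_{L^2_v}\le C\norm{g_0}_{L^2_v}$. So only finitely many $m$ matter, and we may fix $m$.

Let $g=\cR_m(g_0,0)$. By \eqref{energy}, $\norm{g(t)}_{L^2_v}$ is nonincreasing. Hence $\norm{U_m}\le1$ and
\[
\norm{U_mg_0}_{L^2_v}\le\norm{\sM_{tm}g}_{L^2(0,1;L^2_v)} .
\]
The embedding $N\subset L^2_v$ is compact, by \eqref{sob} and the weight $\comi v^{s+\gamma/2}$. By \eqref{lions} and the Aubin--Lions lemma \cite[Chapter 1, Theorem 5.1]{Lions}, the map $g_0\mapsto\sM_{tm}g$ is compact from $L^2_v$ to $L^2(0,1;L^2_v)$. Therefore $U_m$ is compact. It thus attains its norm on $L^2_v$, and on $(\ker\cL)^\perp$ if $m=0$.

Suppose that this norm equals $1$ and is attained at $g_0\ne0$. Then \eqref{energy} and \eqref{coer} give $g(t)\in\ker\cL$ for all $t\in[0,1]$, so $g(t)=e^{-itm\cdot v}g_0$. If $m=0$, then $g_0$ lies in both $\ker\cL$ and $(\ker\cL)^\perp$. If $m\ne0$, then $g_0/\sqrt\mu$ and $e^{-im\cdot v}g_0/\sqrt\mu$ are both polynomials. In either case $g_0=0$, a contradiction.
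\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{thm:main}]
Let $D=\norm{f_0}_{L^1_mL^2_v}\le\epsilon\le\epsilon_1/2$. Let $\bar f=P\hat f_0(0)$, viewed as a function independent of $x$, so that $\norm{\bar f}_{L^1_mL^2_v}\le D$. We show by induction on $n\in\Z_+$ that the solution extends to $[0,n]$ with
\begin{equation}\label{ind}
P\hat f(n,0)=\bar f,\qquad \norm{f(n)-\bar f}_{L^1_mL^2_v}\le D .
\end{equation}
For $n=0$ this holds because $P$ is an orthogonal projection.

Assume \eqref{ind}. Then $\norm{f(n)}_{L^1_mL^2_v}\le2D$, so Proposition \ref{prop:local} extends $f$ to $[n,n+1]$, with $\norm{f(n+\cdot)}_{\cX}\le2C_1D$. The source $\sum_\ell\Gamma(\hat f(-\ell),\hat f(\ell))$ of the zero mode is orthogonal to $\ker\cL$, as one sees by pairing $\ell$ with $-\ell$. Hence $P\hat f(t,0)$ is constant in time. Moreover $\bar f$ is a stationary solution of the linear equation, so
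\[
f(n+\cdot)-\bar f=\cR\big(f(n)-\bar f,\,0\big)+\cR\big(0,\,\Gamma(f,f)(n+\cdot)\big).
\]
Evaluate this at time $1$. Use Lemma \ref{lem:gap} for the first term, and \eqref{linest} with Proposition \ref{prop:bil} for the second. We obtain
\[
\norm{f(n+1)-\bar f}_{L^1_mL^2_v}\le qD+CD^2\le D,
\]
provided that $C\epsilon\le1-q$. This closes the induction, and $f$ is global.

Estimate \eqref{main} is already known for $t\le1$. For $t>1$, the bounds just proved give
\[
\norm{f(t-1)}_{L^1_mL^2_v}\le2C_1D,\qquad \norm{f(t-1+\cdot)}_{\cX}\le4C_1D .
\]
If $\epsilon$ is small enough, the uniqueness in Proposition \ref{prop:local} shows that $f(t-1+\cdot)$ is the solution constructed there with datum $f(t-1)$. Its estimate at time $1$ is \eqref{main} at time $t$.

Finally, \eqref{mainCLX} follows from \eqref{main}, because $t\le T\min\{t,1\}$ on $(0,T]$ and $\lambda\ge\tau$.
\end{proof}

\begin{thebibliography}{99}

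\bibitem{ADVW}
R.~Alexandre, L.~Desvillettes, C.~Villani, and B.~Wennberg.
Entropy dissipation and long-range interactions.
\emph{Arch. Ration. Mech. Anal.}, 152(4):327--355, 2000.

\bibitem{AMUXY}
R.~Alexandre, Y.~Morimoto, S.~Ukai, C.-J. Xu, and T.~Yang.
The Boltzmann equation without angular cutoff in the whole space: I, Global existence for soft potential.
\emph{J. Funct. Anal.}, 262(3):915--1010, 2012.

\bibitem{Ang}
S.~B. Angenent.
Nonlinear analytic semiflows.
\emph{Proc. Roy. Soc. Edinburgh Sect. A}, 115:91--107, 1990.

\bibitem{CaoLX}
H.~Cao, W.-X. Li, and C.-J. Xu.
Analytic smoothing effect of the spatially inhomogeneous Landau equations for hard potentials.
\emph{J. Math. Pures Appl. (9)}, 176:138--182, 2023.

\bibitem{CLX}
J.-L. Chen, W.-X. Li, and C.-J. Xu.
Sharp regularization effect for the non-cutoff Boltzmann equation with hard potentials.
arXiv:2305.02861, 2023.

\bibitem{DMNZ}
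H.~Dietert, C.~Mouhot, L.~Niebel, and R.~Zacher.
Critical trajectories in kinetic geometry.
arXiv:2508.14868, 2025.

\bibitem{DLL}
R.~Duan, W.-X. Li, and L.~Liu.
Gevrey regularity of mild solutions to the non-cutoff Boltzmann equation.
\emph{Adv. Math.}, 395:Paper No. 108159, 2022.

\bibitem{DLSS}
R.~Duan, S.~Liu, S.~Sakamoto, and R.~M. Strain.
Global mild solutions of the Landau and non-cutoff Boltzmann equations.
\emph{Comm. Pure Appl. Math.}, 74(5):932--1020, 2021.

\bibitem{FT}
C.~Foias and R.~Temam.
Gevrey class regularity for the solutions of the Navier--Stokes equations.
\emph{J. Funct. Anal.}, 87(2):359--369, 1989.

\bibitem{GS}
P.~T. Gressman and R.~M. Strain.
Global classical solutions of the Boltzmann equation without angular cut-off.
\emph{J. Amer. Math. Soc.}, 24(3):771--847, 2011.

\bibitem{HJL}
L.-B. He, J.~Ji, and W.-X. Li.
On the Boltzmann equation with soft potentials: Existence, uniqueness and smoothing effect of mild solutions.
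arXiv:2410.13205, 2024.

\bibitem{LLW}
W.-X. Li, L.~Liu, and H.~Wang.
On the radius of analyticity and Gevrey regularity for the Boltzmann equation.
arXiv:2601.13560, 2026.

\bibitem{Lions}
J.-L. Lions.
\emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}.
Dunod, Paris, 1969.

\bibitem{LM}
J.-L. Lions and E.~Magenes.
\emph{Non-homogeneous boundary value problems and applications, Vol.~I}.
Springer, Berlin, 1972.

\bibitem{Ukai}
S.~Ukai.
On the existence of global solutions of mixed problem for non-linear Boltzmann equation.
\emph{Proc. Japan Acad.}, 50:179--184, 1974.

\end{thebibliography}

\end{document}
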